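\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ps}[1]{k\langle\!\langle #1\rangle\!\rangle}
\newcommand{\mm}{\mathfrak m}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Prime two-sided self-injective rings]
{Prime two-sided self-injective rings\\ need not be regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary field $k$, we construct a local $k$-algebra with non-zero radical which is prime and is self-injective on both sides. Thus a prime, left and right self-injective ring need not be nonsingular, von Neumann regular or primitive. The algebra is a quotient of a ring of noncommutative power series whose variables come in finite blocks, with finitely many relations attached to each block. The main step is a bound on the length of chains of annihilators in such a quotient, which does not depend on the number of blocks.
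\end{abstract}

\maketitle

\section{\bf Introduction and preliminaries}

\subsection{} Let $R$ be a right self-injective ring. Its Jacobson radical $J$ coincides with its right singular ideal, and $R/J$ is von Neumann regular (see \cite[\S 13]{Lam}). So $R$ is regular if and only if it is right nonsingular, and if and only if $J=0$. When $R$ is prime, these conditions are also equivalent to primitivity, by a theorem of K.R.Goodearl \cite{G}.

It is an old question whether they hold automatically: {\it is every prime right self-injective ring regular?} The answer is positive, even for semiprime rings, under the ascending chain condition on right annihilators (\cite{MW}) or in the presence of a polynomial identity (\cite{F}). Without injectivity a prime ring can be singular, as J.Lawrence \cite{Law} showed.

The strongest form of the hypothesis is that $R$ be self-injective on both sides. This often removes the pathologies of one-sided injectivity. Such a ring is directly finite (Y.Utumi \cite{U}), and it is quasi-Frobenius as soon as it is perfect on one side (B.L.Osofsky \cite{O}). We have not traced the first appearance of the question, and we know of no published answer to it, in the one-sided or in the two-sided form.

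\subsection{} We show that the answer is negative in the two-sided form, and hence in both. By Theorem \ref{main}, over every field there is a local prime algebra with $J\ne0$ which is left and right self-injective.

Two ingredients of the construction have precedents. The first is to enlarge a ring step by step until every homomorphism from a finitely generated one-sided ideal to the ring is a multiplication; compare the embeddings into FP-injective rings of P.Menal and P.V\'amos \cite{MV}. The second is to pass from finitely generated ideals to larger ones by linear compactness. This underlies the one-sided self-injectivity of the duals of the local coalgebras constructed by M.C.Iovanov \cite{I}.

These two ingredients work against each other. Completion creates new elements, which need new annihilators on both sides, and adjoining the annihilators destroys completeness. A transfinite iteration gives Baer's criterion only for ideals with at most $\theta$ generators, where $\theta$ is a cardinal fixed in advance. The new ingredient is Theorem \ref{chain}, which implies that for a suitable $\theta$ these ideals suffice. Its proof begins with a standard use of $\Delta$-systems and the partition calculus. This produces a sequence of identities in one finite-dimensional algebra, depending polynomially on an integer $m\ge1$. We then evaluate at $m=0$, in the manner of combinatorial reciprocity (cf.\ \cite{S}).

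\subsection{} Throughout, $k$ is a field, and algebras are associative with identity. For a set $X$ of letters, $\ps X$ is the algebra of {\it all} formal sums $\sum c_w w$, where $w$ runs over the words in $X$ and $c_w\in k$. The product is defined because a word has only finitely many factorizations. A word $w$ {\it occurs} in the series if $c_w\ne0$, and a letter occurs if it belongs to such a word. The {\it support} of a series is the set of letters occurring in it. Let $\mm_n$ be the ideal of series in which no word of length less than $n$ occurs.

We use linear compactness in the following elementary form.

\begin{lem}\label{lc}
Consider a system of linear equations over $k$, each involving finitely many unknowns. If every finite subsystem has a solution, then so does the system.
\end{lem}

\begin{proof}
Let $V$ be the vector space having the unknowns as a basis. By the hypothesis, sending each left hand side to its right hand side defines a linear form on a subspace of $V$. Any extension of this form to $V$ is a solution.
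\end{proof}

\subsection{} For an infinite cardinal $\mu$ put $\exp_0(\mu)=\mu$ and $\exp_{t+1}(\mu)=2^{\exp_t(\mu)}$. We fix the cardinal
$$\theta:=\begin{cases}\aleph_0,&\text{if $k$ is finite};\\ \sup_{t<\omega}\exp_t(|k|),&\text{if $k$ is infinite}.\end{cases}$$
Its successor $\theta^+$ is regular and uncountable.

\begin{lem}\label{set}
Let $W$ be a well-ordered set of cardinality $\theta^+$.

$(1)$ Given finite sets $I_\alpha$ $(\alpha\in W)$, there are a set $I_*$ and a subset $W'\subseteq W$ of cardinality $\theta^+$ such that $I_\alpha\cap I_\beta=I_*$ for all distinct $\alpha,\beta\in W'$.

$(2)$ Let $t\ge1$. Colour the subsets of $W$ having at most $t$ elements by vectors of a finite-dimensional $k$-space. Then there is $H\subseteq W$ of order type $\omega$ such that the colour of a subset of $H$ depends only on its cardinality.
\end{lem}

\begin{proof}
$(1)$ is the $\Delta$-system lemma (\cite[Chapter II, \S1]{K}).

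$(2)$ Colour each $t$-element subset by the list of the colours of its initial segments. If $k$ is finite, there are finitely many lists, and Ramsey's theorem gives a homogeneous set $H$ of type $\omega$. If $k$ is infinite, use the Erd\H os--Rado theorem \cite{ER} with $\mu=|k|$. It says that a colouring of the $t$-element subsets of $\exp_{t-1}(\mu)^+$ by $\mu$ colours has a homogeneous set of cardinality $\mu^+$; take for $H$ its first $\omega$ elements. In both cases, every subset of $H$ with at most $t$ elements is an initial segment of a $t$-element subset of $H$.
\end{proof}

\subsection{} Let $V$ be a $k$-space. We call a function $\mathbb Z^s\to V$ {\it polynomial} if it is a finite sum $\sum g_iv_i$, where $v_i\in V$ and each $g_i$ is a polynomial over $\mathbb Q$ taking integer values on $\mathbb Z^s$. This makes sense in any characteristic. Polynomial functions are closed under sums, under bilinear operations, and under affine substitutions with integer coefficients.

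\begin{lem}\label{poly}
$(1)$ A polynomial function on $\mathbb Z$ which vanishes at every $m\ge1$ also vanishes at $0$.

$(2)$ For a polynomial function $G$ on $\mathbb Z^2$ there is a polynomial function $\widetilde G$ on $\mathbb Z$ such that
$$\widetilde G(m)=\sum_{l=1}^{m-1}G(l,m)\quad(m\ge1),\qquad \widetilde G(0)=-G(0,0).$$
\end{lem}

\begin{proof}
$(1)$ A polynomial function $f$ satisfies $\sum_{i=0}^{t}(-1)^i\binom ti f(i)=0$ for large $t$.

$(2)$ Integer-valued polynomials in $l,m$ are integral combinations of the $\binom li\binom mj$. So $G(l,m)=\sum\binom li\binom mj v_{ij}$ for some $v_{ij}\in V$. Since $\sum_{l=0}^{m-1}\binom li=\binom m{i+1}$, we can take $\widetilde G(m)=\sum\binom m{i+1}\binom mj v_{ij}-G(0,m)$.
\end{proof}

\section{\bf Block systems}

Let $(X_\lambda)_{\lambda\in\Lambda}$ be pairwise disjoint finite sets of letters. For $I\subseteq\Lambda$ put $X_I:=\bigcup_{\lambda\in I}X_\lambda$. Let $P$ be the subalgebra of $\ps{X_\Lambda}$ formed by the series whose support has cardinality at most $\theta$. For $f\in P$, let $f|_I$ be the series obtained by setting the letters outside $X_I$ equal to zero. The map $f\mapsto f|_I$ is an algebra homomorphism.

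\begin{defn}\label{block}
A {\it block system} is a family $(X_\lambda,\rho_\lambda)_{\lambda\in\Lambda}$, with $X_\lambda$ as above and $\rho_\lambda\subseteq P$, such that for each $\lambda$:

\smallskip
(b1) \ $\rho_\lambda$ is finite;

(b2) \ every word occurring in an element of $\rho_\lambda$ contains a letter of $X_\lambda$.
\smallskip

For a finite set $I\subseteq\Lambda$ and $n\ge1$, let $S(I,n)$ be the quotient of $\ps{X_I}$ by the ideal generated by $\mm_n$ and all $r|_I$ with $r\in\rho_\lambda$, $\lambda\in I$. Let $\pi_{I,n}:P\to S(I,n)$ send $f$ to the class of $f|_I$. {\it The algebra of the block system} is
$$R:=P\Big/\bigcap_{I,n}\Ker\pi_{I,n}.$$
\end{defn}

Each $S(I,n)$ is a finite-dimensional local algebra with residue field $k$. By (b2) we have $r|_I=0$ whenever $r\in\rho_\lambda$ and $\lambda\notin I$. This has two consequences. First, every $r\in\rho_\lambda$ is zero in $R$. Second,
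\begin{equation}\label{directed}
\Ker\pi_{I',n'}\subseteq\Ker\pi_{I,n}\qquad\text{for } I\subseteq I',\ n\le n'.
\end{equation}
We use the same symbol for a series and for its class in $R$, and regard $\pi_{I,n}$ also as a map on $R$. Reversing all words turns a block system into another one, whose algebra is $R^{\rm op}$.

\begin{exm}\label{ex}
$(1)$ If all $\rho_\lambda$ are empty, then $R=P$.

$(2)$ Let $A$ be a finite-dimensional local algebra with residue field $k$. Write $A=k\langle X\rangle/(\rho)$, where $X$ is a basis of the radical and $\rho$ is finite. The elements of $\rho$ have no constant term, so $(X,\rho)$ is a block system with one block. Its algebra is $A$.

$(3)$ Take a block $\{u,v\}$ without relations. For each $c\in k$ take a block $\{x_c\}$ with the relation $x_c(u+cv)$, and a block $\{y_c\}$ with the relation $(u+cv)y_c$. Then $(c-c')x_cvy_{c'}=0$, whereas $x_cvy_c\ne0$. So $R$ has a chain of annihilators of cardinality $|k|$. This is why the bound in Theorem \ref{chain} has to depend on $k$.
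\end{exm}

\begin{prop}\label{basic}
Let $R$ be the algebra of a block system, and $J$ its radical.

$(1)$ $R$ is local, $R/J=k$, and $\bigcap_n J^n=0$.

$(2)$ Let $a_j,b_j\in R$ $(j\in\Gamma)$, where $|\Gamma|\le\theta$. Suppose that every finite subsystem of
$$xa_j=b_j\qquad(j\in\Gamma)$$
has a solution in every $S(I,n)$. Then the whole system has a solution in $R$.
\end{prop}

\begin{proof}
$(1)$ The constant term gives a surjection $R\to S(\emptyset,1)=k$. A series with non-zero constant term has an inverse involving no further letters, so it is a unit of $P$. Hence $R$ is local, and $J$ is the kernel of this surjection. Finally $\pi_{I,n}(J^n)=0$.

$(2)$ Represent $a_j,b_j$ by series in $P$. By closing up in countably many steps, we find $L\subseteq\Lambda$ with $|L|\le\theta$ such that $\ps{X_L}$ contains all $a_j,b_j$, and contains $\rho_\lambda$ for every $\lambda\in L$. Note that $\ps{X_L}\subseteq P$. We look for $x\in\ps{X_L}$ such that
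\begin{equation}\label{sys}
\pi_{I,n}(xa_j-b_j)=0\qquad\text{for all finite } I\subseteq L,\ n\ge1,\ j\in\Gamma.
\end{equation}
Each of these conditions consists of linear equations in finitely many coefficients of $x$. By \eqref{directed}, finitely many of the conditions follow from those for one pair $(I,n)$ and finitely many $j$. The latter can be satisfied by the hypothesis, since $\pi_{I,n}$ maps $\ps{X_L}$ onto $S(I,n)$. So Lemma \ref{lc} gives a solution $x$ of \eqref{sys}.

Now let $I\subseteq\Lambda$ be any finite set. We have $f|_I=f|_{I\cap L}$ for all $f\in\ps{X_L}$. This applies to $f=xa_j-b_j$ and to $f\in\rho_\lambda$ with $\lambda\in I\cap L$. Hence $\pi_{I\cap L,n}(xa_j-b_j)=0$ implies $\pi_{I,n}(xa_j-b_j)=0$. Thus $xa_j=b_j$ in $R$.
\end{proof}

\section{\bf Chains of annihilators}

In this section $R$ is the algebra of an arbitrary block system, and $s\ge1$. There is no restriction on the cardinality of $\Lambda$.

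\begin{thm}\label{chain}
There do not exist rows $p_\alpha\in R^{1\times s}$ and columns $q_\alpha\in R^{s\times1}$, indexed by the ordinals $\alpha<\theta^+$, such that
$$p_\alpha q_\alpha\ne0\ \text{ for all }\alpha,\qquad p_\beta q_\alpha=0\ \text{ for all }\alpha<\beta.$$
\end{thm}

\begin{proof}
Suppose that they exist, and represent their entries by series in $P$. For each $\alpha$ choose $(I_\alpha,n_\alpha)$ with
\begin{equation}\label{nonzero}
\pi_{I_\alpha,n_\alpha}(p_\alpha q_\alpha)\ne0.
\end{equation}

\smallskip
{\bf Step 1: Thinning out.} By Lemma \ref{set}(1) and the regularity of $\theta^+$, there is $W\subseteq\theta^+$ of cardinality $\theta^+$ such that the following hold for $\alpha\in W$.
\begin{itemize}
\item $n_\alpha=n$ is constant.
\item $I_\alpha=I_*\sqcup D_\alpha$, where the sets $D_\alpha$ are pairwise disjoint (possibly empty).
\item The sets $Y_\alpha:=X_{D_\alpha}$ all have the same cardinality.
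\item The sets $\bigcup_{\lambda\in D_\alpha}\rho_\lambda$, which are finite by (b1), all have the same cardinality $h$.
\end{itemize}
List the last set as $r^1_\alpha,\dots,r^h_\alpha$, and list $\bigcup_{\lambda\in I_*}\rho_\lambda$ as $u^1,\dots,u^g$ (the superscripts are indices). By (b2),
\begin{equation}\label{own}
\text{every word occurring in $r^d_\alpha$ contains a letter of $Y_\alpha$.}
\end{equation}
Put $Z:=X_{I_*}$ and $X':=Z\cup\bigcup_{\alpha\in W}Y_\alpha$. From now on we replace all series by their images in $F:=\ps{X'}/\mm_n$, the other letters being set equal to zero.

\smallskip
{\bf Step 2: Writing the zero products in terms of the relations.} Let $E$ be the space of all formal sums $c=\sum c_{w,w'}\,w\otimes w'$, taken over the pairs of words in $X'$ of total length less than $n$. For $f\in F$ put $c\cdot f:=\sum c_{w,w'}\,wfw'\in F$. Each coefficient of $c\cdot f$ is a finite sum.

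We claim that for $\alpha<\beta$ in $W$ there are elements $b^d_{\alpha\beta}$ and $c^d_{\alpha\beta\gamma}$ of $E$ such that
\begin{equation}\label{witness}
p_\beta q_\alpha=\sum_{d=1}^g b^d_{\alpha\beta}\cdot u^d+\sum_{\gamma\in W}\sum_{d=1}^h c^d_{\alpha\beta\gamma}\cdot r^d_\gamma\qquad\text{in } F.
\end{equation}
By \eqref{own}, a given word can occur in the $\gamma$-th summand for only finitely many $\gamma$. So the right hand side is defined. Comparing the coefficients of one word gives a linear equation in finitely many coefficients of the unknown elements of $E$.

Any finitely many words are words in $X_I$, where $I=I_*\cup\bigcup_{\gamma\in T}D_\gamma$ for some finite $T\subseteq W$. The equations belonging to the words in $X_I$ have a common solution, because $\pi_{I,n}(p_\beta q_\alpha)=0$. The claim now follows from Lemma \ref{lc}. We fix one solution of \eqref{witness} for each pair $\alpha<\beta$.

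\smallskip
{\bf Step 3: Identifying the sets $Y_\gamma$.} Take a new set of letters $Y$ and bijections $Y_\gamma\to Y$ $(\gamma\in W)$. The algebra $B:=\ps{Z\sqcup Y}/\mm_n$ is finite-dimensional. For a finite set $T\subseteq W$ define an algebra homomorphism
$$\varphi_T:F\longrightarrow B$$
as follows. It fixes the letters of $Z$, it maps $Y_\gamma$ to $Y$ by the chosen bijection if $\gamma\in T$, and it maps $Y_\gamma$ to zero if $\gamma\notin T$. This is well defined, since only finitely many words are not mapped to zero. The same substitution gives a linear map $\varphi_T:E\to B\otimes_kB$. We have
$$\varphi_T(c\cdot f)=\varphi_T(c)\cdot\varphi_T(f),$$
where $(v\otimes v')\cdot v''=vv''v'$ for $v,v',v''\in B$.

Let $f$ be an element of $F$ or of $E$, and $U\subseteq W$ a finite set. Take the terms of $f$ which contain a letter of $Y_\gamma$ for exactly those $\gamma$ which lie in $U$. Denote the image of their sum under $\varphi_U$ by $f[U]$. Then
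\begin{equation}\label{expand}
\varphi_T(f)=\sum_{U\subseteq T}f[U],\qquad\text{and}\qquad f[U]=0\ \text{ if }|U|\ge n.
\end{equation}
For rows and columns we apply this entry by entry.

Colour each subset $V\subseteq W$ with $|V|\le n+2$ by the list of all the elements
\begin{equation}\label{list}
p_\alpha[U],\quad q_\alpha[U],\quad r^d_\alpha[U],\quad u^d[U],\quad b^d_{\alpha\beta}[U],\quad c^d_{\alpha\beta\gamma}[U],
\end{equation}
where $U\subseteq V$ and the subscripts lie in $V$. The list is arranged according to $d$ and to the positions of $U$ and of the subscripts in the ordered set $V$. All these lists lie in one finite-dimensional $k$-space. Let $H\subseteq W$ be given by Lemma \ref{set}(2), and rename its elements $0,1,2,\dots$ in increasing order.

An element in \eqref{list} has at most three subscripts, and it vanishes if $|U|\ge n$. Hence:

\smallskip
$(*)$ \ {\it If $U$ and the subscripts lie in $H$, then each element in \eqref{list} depends only on $d$ and on the relative order of the subscripts and the elements of $U$, including any coincidences between them.}

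\smallskip
{\bf Step 4: Polynomial dependence.} Write $\varphi_m:=\varphi_{\{0,1,\dots,m\}}$ for $m\ge0$. Let $0\le l\le m$. Sort the subsets $U$ of $\{0,\dots,m\}$ by the number $i$ of their elements below $l$, the number $j$ of their elements above $l$, and whether they contain $l$. By \eqref{expand} and $(*)$,
$$\varphi_m(p_l)=\sum_{i+j<n}\binom li\binom{m-l}{j}v_{ij},$$
where the $v_{ij}\in B^{1\times s}$ do not depend on $l$ or $m$. The same argument applies to $q_l$ and $r^d_l$. For $u^d$ it gives a fixed linear combination of the $\binom{m+1}{i}$. So there are polynomial functions $p,q,r_d,u_d$ such that
\begin{equation}\label{first}
\varphi_m(p_l)=p(l,m),\quad \varphi_m(q_l)=q(l,m),\quad \varphi_m(r^d_l)=r_d(l,m),\quad \varphi_m(u^d)=u_d(m)
\end{equation}
for all $0\le l\le m$. We stress that the case $l=m=0$ is included.

Next let $m\ge1$. In the same way, $\varphi_m(b^d_{0m})$, $\varphi_m(c^d_{0m0})$ and $\varphi_m(c^d_{0mm})$ are fixed linear combinations of the $\binom{m-1}{i}$. For $0<l<m$, the element $\varphi_m(c^d_{0ml})$ is a fixed linear combination of the $\binom{l-1}{i}\binom{m-l-1}{j}$. Denote the resulting polynomial functions, with values in $B\otimes_kB$, by
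$$b_d(m),\qquad c'_d(m),\qquad c''_d(m),\qquad c_d(l,m),$$
respectively. Then $G(l,m):=\sum_d c_d(l,m)\cdot r_d(l,m)$ is a polynomial function with values in $B$. Let $\widetilde G$ be as in Lemma \ref{poly}(2).

\smallskip
{\bf Step 5: Evaluation at zero.} For $m\ge1$, apply $\varphi_m$ to \eqref{witness} with $\alpha=0$ and $\beta=m$. By \eqref{own}, the summands with $\gamma\notin\{0,\dots,m\}$ disappear. We obtain
\begin{equation}\label{identity}
\begin{aligned}
p(m,m)\,q(0,m)={}&\sum_{d=1}^g b_d(m)\cdot u_d(m)\\
&+\sum_{d=1}^h\big(c'_d(m)\cdot r_d(0,m)+c''_d(m)\cdot r_d(m,m)\big)+\widetilde G(m).
\end{aligned}
\end{equation}
Both sides are polynomial functions of $m$. By Lemma \ref{poly}(1), \eqref{identity} also holds for $m=0$, where it reads
$$p(0,0)\,q(0,0)=\sum_{d=1}^g b_d(0)\cdot u_d(0)+\sum_{d=1}^h\big(c'_d(0)+c''_d(0)-c_d(0,0)\big)\cdot r_d(0,0).$$
In view of \eqref{first}, this says that $\varphi_0(p_0q_0)$ lies in the ideal of $B$ generated by the $\varphi_0(u^d)$ and the $\varphi_0(r^d_0)$.

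Up to renaming $Y_0$ as $Y$, the map $\varphi_0$ is just restriction to $X_{I_0}=Z\sqcup Y_0$. So the quotient of $B$ by this ideal is $S(I_0,n)$. Hence $\pi_{I_0,n}(p_0q_0)=0$, contradicting \eqref{nonzero}.
\end{proof}

The theorem fails without (b1): take $X_\beta=\{x_\beta,y_\beta\}$ and $\rho_\beta=\{x_\beta y_\alpha\mid\alpha<\beta\}$ for $\beta<\theta^+$. In the next section we use the theorem in the following form.

\begin{cor}\label{small}
Every subset $Q\subseteq R^{s\times1}$ has a subset $Q'$ with $|Q'|\le\theta$ such that, for $p\in R^{1\times s}$, the equality $pQ'=0$ implies $pQ=0$.
\end{cor}

\begin{proof}
Suppose not. Each ordinal $\beta<\theta^+$ has cardinality at most $\theta$. So we can choose recursively a row $p_\beta$ and a column $q_\beta\in Q$ with $p_\beta q_\alpha=0$ for all $\alpha<\beta$ and $p_\beta q_\beta\ne0$. This contradicts Theorem \ref{chain}.
\end{proof}

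\section{\bf Main result}

\begin{thm}\label{main}
Let $k$ be any field. There is a local $k$-algebra $R$, with radical $J$ and $R/J=k$, such that

\smallskip
$(1)$ $R$ is left and right self-injective;

$(2)$ $R$ is prime;

$(3)$ $J\ne0$ and $\bigcap_nJ^n=0$.
\smallskip

\noindent Moreover, $R$ can be chosen to have as a retract any given finite-dimensional local $k$-algebra $A$ with residue field $k$, and to satisfy $|R|\le2^{\theta}$. In particular, $|R|\le 2^{\aleph_0}$ if $k$ is finite.
\end{thm}

\subsection{} We first record what this gives for the question in 1.1.

\begin{cor}\label{answer}
Over every field there is a prime, left and right self-injective algebra which is not von Neumann regular, and which on neither side is nonsingular or primitive. Both of its socles are zero.
\end{cor}

\begin{proof}
Take $R$ as in Theorem \ref{main}. Regular rings and primitive rings have zero radical. By self-injectivity, both singular ideals of $R$ are equal to $J$. Each socle is an ideal annihilated on one side by $J\ne0$, so it is zero by primeness.
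\end{proof}

Thus even two-sided self-injectivity cannot replace the chain condition on annihilators in Goldie's theorem.

\begin{cor}
For each $t\ge1$ there is a prime semiperfect ring which is self-injective and of uniform dimension $t$ on both sides, and is Goldie on neither side.
\end{cor}

\begin{proof}
The modules $R_R$ and ${}_RR$ are indecomposable and injective, hence uniform. So the prime semiperfect ring $M_t(R)$ is self-injective and of uniform dimension $t$ on both sides. Its singular ideals are $M_t(J)\ne0$, whereas a prime right (left) Goldie ring is right (left) nonsingular.
\end{proof}

\subsection{}\label{construction} We now define the block system. Its index set is the union of an increasing chain $(\Lambda_\xi)_{\xi<\theta^+}$. Let $P_\xi$ denote the algebra of series in $X_{\Lambda_\xi}$ whose support has cardinality at most $\theta$.

Let $\Lambda_0=\{o\}$, where $(X_o,\rho_o)$ is a presentation of $A$ as in Example \ref{ex}(2). At limit ordinals take unions. To obtain $\Lambda_{\xi+1}$ from $\Lambda_\xi$, add for every $s\ge1$ and every $(a_1,\dots,a_s)\in P_\xi^s$ two blocks of new letters:
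\begin{align*}
&\text{a {\it right block} }\{y_1,\dots,y_s\},\text{ with the single relation } a_1y_1+\dots+a_sy_s;\\
&\text{a {\it left block} }\{x_1,\dots,x_s\},\text{ with the single relation } x_1a_1+\dots+x_sa_s.
\end{align*}
Conditions (b1) and (b2) hold. In the rest of the paper, $R$ is the algebra of this block system.

Since $\theta^+$ is regular, $P=\bigcup_\xi P_\xi$. Also $\rho_\mu\subseteq P_\xi$ for $\mu\in\Lambda_\xi$, and a given tuple receives new blocks at every sufficiently late stage. So the system has the following property.

\smallskip
(F) \ {\it Let $I\subseteq\Lambda$ be finite, and let $a_1,\dots,a_s$ and finitely many further elements of $P$ be given. Then there is a right block $\lambda\notin I$ with relation $\sum a_iy_i$, whose letters occur neither in the given elements nor in any element of $\rho_\mu$ with $\mu\in I$.}
\smallskip

The same holds for left blocks. Hence the reversed system also satisfies (F).

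\subsection{} Property (F) allows us to detect non-zero elements of $R$ in triangular matrix algebras.

\begin{lem}\label{separate}
Let $a_1,\dots,a_s,b_1,\dots,b_s\in R$. Suppose that the system $xa_i=b_i$ $(1\le i\le s)$ has no solution in some $S=S(I,n)$. Then there are $y_1,\dots,y_s\in R$ with $\sum a_iy_i=0$ and $\sum b_iy_i\ne0$.
\end{lem}

\begin{proof}
Represent the $a_i,b_i$ by series. Choose $\lambda$ by (F), with $X_\lambda=\{y_1,\dots,y_s\}$, and put $I':=I\cup\{\lambda\}$. Then $\sum a_iy_i=0$ in $R$.

Write $\bar f$ for $\pi_{I,n}(f)$. Let $M$ be the left $S$-module $S^s/S(\bar a_1,\dots,\bar a_s)$, and let $e_1,\dots,e_s\in M$ be the images of the standard basis. Then $\sum\bar a_ie_i=0$, and $\sum\bar b_ie_i\ne0$ by the hypothesis. Define an algebra homomorphism
$$\psi:k\langle X_{I'}\rangle\longrightarrow\begin{pmatrix}S&M\\0&k\end{pmatrix},\qquad
v\mapsto\begin{pmatrix}\bar v&0\\0&0\end{pmatrix}\ (v\in X_I),\qquad
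y_i\mapsto\begin{pmatrix}0&e_i\\0&0\end{pmatrix}.$$
A word is mapped to zero if some $y_i$ appears in it before the last position, or if it begins with $n$ letters of $X_I$. So $\psi$ kills all words of length $n+1$, and induces a homomorphism on $\ps{X_{I'}}/\mm_{n+1}$.

Let $r\in\rho_\mu$ with $\mu\in I$. By (F) we have $r|_{I'}=r|_I$. This series is zero in $S$ and has no constant term, so $\psi$ kills it. The relation of $\lambda$ is killed as well, since $\sum\bar a_ie_i=0$. Hence $\psi$ factors through $S(I',n+1)$. The image of $\sum b_iy_i$ has upper right entry $\sum\bar b_ie_i\ne0$. Therefore $\pi_{I',n+1}(\sum b_iy_i)\ne0$.
\end{proof}

\begin{lem}\label{prime}
For non-zero $a,b\in R$ there is $z\in J$ with $azb\ne0$.
\end{lem}

\begin{proof}
By \eqref{directed} there is $S=S(I,n)$ in which both images $\bar a,\bar b$ are non-zero. Apply (F) with $s=1$ and $a_1=0$. We get a block $X_\lambda=\{z\}$ with zero relation, such that $z$ does not occur in $a$, in $b$, or in the relations of the blocks in $I$. Put $I':=I\cup\{\lambda\}$, and define
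$$\psi:k\langle X_{I'}\rangle\longrightarrow\begin{pmatrix}S&S\otimes_kS\\0&S\end{pmatrix},\qquad
v\mapsto\begin{pmatrix}\bar v&0\\0&\bar v\end{pmatrix}\ (v\in X_I),\qquad
z\mapsto\begin{pmatrix}0&1\otimes1\\0&0\end{pmatrix}.$$
A word of length $2n$ contains $z$ at least twice, or contains $n$ consecutive letters of $X_I$. In both cases it is mapped to zero. As in Lemma \ref{separate}, $\psi$ kills the relations of the blocks in $I$. So it factors through $S(I',2n)$. The image of $azb$ has upper right entry $\bar a\otimes\bar b\ne0$.
\end{proof}

\subsection{\bf Proof of Theorem \ref{main}}

By Proposition \ref{basic}(1), $R$ is local with $R/J=k$ and $\bigcap_nJ^n=0$. By Lemma \ref{prime}, $R$ is prime and $J\ne0$.

We prove that $R_R$ is injective by Baer's criterion. Let $\mathfrak a$ be a right ideal, and $f:\mathfrak a\to R$ a homomorphism of right modules. Apply Corollary \ref{small} to its graph
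$$Q:=\left\{\begin{pmatrix}a\\ f(a)\end{pmatrix}\ \Big|\ a\in\mathfrak a\right\}\subseteq R^{2\times1}.$$
We get elements $a_j\in\mathfrak a$ $(j\in\Gamma)$, with $|\Gamma|\le\theta$, such that a row which annihilates the corresponding columns annihilates all of $Q$. Consider the system
\begin{equation}\label{baer}
xa_j=f(a_j)\qquad(j\in\Gamma).
\end{equation}
Suppose that a finite subsystem had no solution in some $S(I,n)$. Then Lemma \ref{separate} would give finitely many $y_j\in R$ with
$$\sum a_jy_j=0\qquad\text{and}\qquad f\Big(\sum a_jy_j\Big)=\sum f(a_j)y_j\ne0,$$
which is absurd. So by Proposition \ref{basic}(2), the system \eqref{baer} has a solution $x\in R$. The row $(x,-1)$ annihilates the chosen columns, and hence annihilates $Q$. That is, $f(a)=xa$ for all $a\in\mathfrak a$. Thus $R$ is right self-injective.

This argument used only that $R$ is the algebra of a block system satisfying (F). The same is true of $R^{\rm op}$, by \ref{construction}. So $R$ is also left self-injective.

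The relations $\rho_o$ hold in $R$, so there is a homomorphism $A\to R$. For large $n$, its composite with $R\to S(\{o\},n)=A$ is the identity. Finally, $|\Lambda_\xi|\le2^\theta$ implies $|P_\xi|\le(2^\theta)^\theta\cdot|k|^\theta=2^\theta$. By induction these bounds hold for all $\xi<\theta^+$, and hence $|R|\le2^\theta$. \hfill$\square$

\end{document}
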